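# A short proof of the direct limit formula for the maximal C\*-algebra of quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Mathieu and Ortega described the maximal C\*-algebra of quotients of a unital C\*-algebra as a direct limit of spaces of completely bounded bimodule maps. We reprove their theorem by writing down two mutually inverse complete contractions. The proof uses only the defining properties of the injective envelope, Tomiyama's theorem and approximate units.

## 1. The theorem

Let $A$ be a unital C\*-algebra and let $E$ be its injective envelope. A right ideal $I$ of $A$ is *essential* if for every nonzero $z\in A$ there is $c\in A$ with $0\ne zc\in I$. Let $\mathfrak I$ be the set of closed essential right ideals. It is closed under finite intersections, so it is directed by reverse inclusion.

We use the same description of the maximal C\*-algebra of quotients as [AMO]:
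$$
Q_I=\{q\in E: qI+q^*I\subseteq A\},\qquad
Q^s_{\max}(A)_b=\bigcup_{I\in\mathfrak I}Q_I,\qquad
Q_{\max}(A)=\overline{Q^s_{\max}(A)_b}.
$$
The Haagerup tensor product $A\otimes_hA$ is an $A$-bimodule under $a(x\otimes y)b=ax\otimes yb$. Put
$$
M_I=\overline{A\otimes I+I^*\otimes A}\subseteq A\otimes_hA,
\qquad X_I=CB_{A\text{-}A}(M_I,A).
$$
The spaces $X_I$ of completely bounded bimodule maps form a direct system under restriction. Let $\mathcal O_1$ be the category of complete operator spaces and complete contractions.

**Theorem** ([AMO, Theorem 2.9]). *The operator $A$-bimodules $Q^s_{\max}(A)_b$ and $\operatorname{alg}\varinjlim_{I\in\mathfrak I}X_I$ are completely isometrically isomorphic. Consequently, $Q_{\max}(A)=\varinjlim_{I\in\mathfrak I}X_I$ in $\mathcal O_1$.*

### Previous work

The proof in [AMO] imports two results from the theory developed by Ara and Mathieu:

1. A representation theorem, by which compatible pairs of completely bounded module maps on $I$ and $I^*$ are implemented by a unique element of $E$ [AM, Lemma 4.7 and subsequent remarks].
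2. A norm formula, by which the norm of a matrix $[q_{kl}]$ is recovered from left multiplication on $I$ [AM, Lemma 3.9].

It first obtains an isometry and then treats matrix norms by a second argument. That argument also refers in passing to the identity $Q_{\max}(M_n(A))=M_n(Q_{\max}(A))$. This is the only proof I know, though I have not been able to search the later literature.

### What is new

The contribution is the proof. We give a formula, (2) below, for the inverse of the natural map $Q_I\to X_I$. The formula is visibly completely contractive, so all the matrix norm equalities follow at once. To check that it is the inverse, we need only the qualitative fact that $qI=0$ implies $q=0$, which we prove directly.

Thus neither imported result is assumed. We also use no extension theorem for module maps, and nothing about corners or matrix algebras of $Q_{\max}(A)$.

Several ingredients have precedents. The statement of the lemma in Section 3 is known from [AM]. Applying rigidity to a multiplication operator is an idea I recall from [BP] and [FP]. Taking a weak limit along an approximate unit is the classical way to implement a centraliser [Pe, §3.12]. Step 1 below is the usual Haagerup norm estimate, which also appears in [AMO].

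## 2. Standard facts

We use three textbook results.

**(F1) The injective envelope** ([H]; [Pa, Chapter 15]). The space $E$ is a C\*-algebra containing $A$ as a unital C\*-subalgebra. It is *injective*: a complete contraction from a subspace of an operator space into $E$ extends to a complete contraction on the whole space. It is *rigid*: the only complete contraction $E\to E$ fixing $A$ pointwise is the identity.

**(F2) Tomiyama's theorem** ([T]). A contractive linear projection of a C\*-algebra onto a C\*-subalgebra is a bimodule map over that subalgebra.

**(F3) Approximate units** ([M, Theorem 3.1.2], after taking adjoints). A closed right ideal $I$ of a C\*-algebra contains a net of contractions $(e_\lambda)$ such that $e_\lambda x\to x$ for every $x\in I$.

We also recall the definitions of the norms. The matrix norms on mapping spaces are given by $M_n(CB(V,W))=CB(V,M_n(W))$. For $u\in M_m(A\otimes A)$,
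$$
\|u\|_h=\inf\{\|v\|\,\|w\| : u=v\odot w,\ v\in M_{m,r}(A),\ w\in M_{r,m}(A),\ r\in\mathbb N\},
$$
where $(v\odot w)_{ij}=\sum_s v_{is}\otimes w_{sj}$. Throughout, we regard $A$ as a C\*-subalgebra of $M_n(E)$ via $c\mapsto\operatorname{diag}(c,\dots,c)$.

## 3. A vanishing lemma

**Lemma.** *If $I\in\mathfrak I$, $q\in E$ and $qI=0$, then $q=0$.*

*Proof.* Suppose not. Normalise so that $\|q\|=1$ and put $h=q^*q$. Then $hI=0$, and
$$
T:E\to E,\qquad T(z)=(1-h)z,
$$
is a complete contraction. We claim that $T$ is completely isometric on $A$.

Let $a\in M_n(A)$ and $0<t<\|a\|$, and put $b=(a^*a-t^2)_+\neq0$. Since $b(a^*a-t^2)b=b^3\geq0$, we have
$$
\|abc\|\geq t\|bc\|\qquad(c\in A).
$$
In particular, $ab\neq0$.

There is $c\in A$ with $0\neq abc\in M_n(I)$. To find it, go through the entries of $ab$ one at a time. If the current entry is nonzero, multiply the whole matrix on the right by an element of $A$ that turns this entry into a nonzero element of $I$. At each step the matrix stays nonzero, and entries already in $I$ stay in $I$.

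For this $c$ we have $habc=0$, so
$$
t\|bc\|\leq\|abc\|=\|(1-h)abc\|\leq\|(1-h)a\|\,\|bc\|.
$$
Dividing by $\|bc\|\ne0$ and letting $t\uparrow\|a\|$ proves the claim.

By injectivity, the inverse of $T|_A$ extends to a complete contraction $S:E\to E$. By rigidity, $ST=\mathrm{id}_E$. Hence
$$
1=\|h\|=\|S(h-h^2)\|\leq\|h-h^2\|\leq\tfrac14,
$$
a contradiction. ∎

## 4. Proof of the theorem

In Steps 1–3, fix $I\in\mathfrak I$.

### Step 1. A complete contraction $\sigma_I:Q_I\to X_I$

For $q\in M_n(E)$, define a bimodule map $\psi_q:A\otimes A\to M_n(E)$ by $\psi_q(a\otimes b)=aqb$. Its amplifications satisfy
$$
\psi_q^{(m)}(v\odot w)=v\operatorname{diag}(q,\dots,q)\,w,
$$
and the right side has norm at most $\|v\|\,\|q\|\,\|w\|$. So $\psi_q$ extends to $A\otimes_hA$ with $\|\psi_q\|_{cb}\leq\|q\|$.

If $q\in Q_I$, then $qI\subseteq A$ and $I^*q\subseteq A$, so $\psi_q(M_I)\subseteq A$. Since the estimate holds for every $n$,
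$$
\sigma_I(q)=\psi_q|_{M_I} \tag{1}
$$
defines a complete contraction $Q_I\to X_I$.

### Step 2. A complete contraction $\tau_I:X_I\to E$

Represent $E$ as a unital C\*-subalgebra of some $B(H)$. By injectivity, $\mathrm{id}_E$ extends to a complete contraction $\Phi:B(H)\to E$. By (F2), $\Phi$ is an $E$-bimodule map.

Take $(e_\lambda)$ as in (F3), and an ultrafilter $\mathcal U$ on its index set containing all tails. Define
$$
\boxed{\ \tau_I(\psi)=\Phi\Big(\lim_{\mathcal U}\psi(1\otimes e_\lambda)\Big).\ } \tag{2}
$$
The limit is taken in the weak operator topology, in which closed balls are compact.

Since $\|1\otimes e_\lambda\|_h\leq1$, each evaluation $\psi\mapsto\psi(1\otimes e_\lambda)$ is a complete contraction. So is their pointwise limit, because closed balls of $M_n(B(H))$ are weak operator closed. Hence $\tau_I$ is a complete contraction.

### Step 3. The two maps are mutually inverse

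Let $\psi\in X_I$ and $q=\tau_I(\psi)$. For $x\in I$, the module properties of $\Phi$ and $\psi$ give
$$
qx=\Phi\Big(\lim_{\mathcal U}\psi(1\otimes e_\lambda x)\Big)
=\Phi\big(\psi(1\otimes x)\big)=\psi(1\otimes x). \tag{3}
$$
Therefore, for all $x,y\in I$,
$$
y^*qx=\psi(y^*\otimes x)=\psi(y^*\otimes1)\,x.
$$
The Lemma, applied to $y^*q-\psi(y^*\otimes1)$, yields
$$
y^*q=\psi(y^*\otimes1). \tag{4}
$$
The right sides of (3) and (4) lie in $A$, so $q\in Q_I$. The tensors $1\otimes x$ and $y^*\otimes1$ generate $M_I$ as a closed bimodule, so (3) and (4) also give $\sigma_I(q)=\psi$.

Conversely, let $p\in Q_I$. Applying (3) to $\psi=\sigma_I(p)$ gives $(\tau_I\sigma_I(p)-p)I=0$. By the Lemma, $\tau_I\sigma_I(p)=p$.

Thus $\sigma_I$ is a complete contraction with a completely contractive inverse. It is therefore a complete isometry of $Q_I$ onto $X_I$.

### Step 4. Passing to the limit

If $J\subseteq I$, then $Q_I\subseteq Q_J$, and (1) gives $\sigma_I(q)|_{M_J}=\sigma_J(q)$ for $q\in Q_I$. So the maps $\sigma_I$ identify the direct system $(X_I)$ with the system $(Q_I)$ under inclusion. They induce a surjective complete isometry
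$$
\sigma:Q^s_{\max}(A)_b=\bigcup_IQ_I\longrightarrow\operatorname{alg}\varinjlim X_I.
$$

We next check the module actions. For $d\in A$, the closed right ideal $d^{-1}I=\{x\in A:dx\in I\}$ is essential. Indeed, let $z\ne0$. If $dz=0$, then $z\in d^{-1}I$. Otherwise $0\neq dzs\in I$ for some $s\in A$, and then $0\neq zs\in d^{-1}I$.

Given $c,d\in A$, put $J=(c^*)^{-1}I\cap d^{-1}I\in\mathfrak I$. Then $cQ_Id\subseteq Q_J$. So $Q^s_{\max}(A)_b$ is an $A$-sub-bimodule of $E$, and hence an operator $A$-bimodule. The action on the limit sends $\psi\in X_I$ to the element $c\psi d\in X_J$ given by
$$
(c\psi d)(a\otimes b)=\psi(ac\otimes db)\qquad(a\in J^*\text{ or }b\in J).
$$
For $\psi=\sigma_I(q)$, the right side is $a(cqd)b$, which is the formula defining the action in [AMO]. Thus $c\,\sigma_I(q)\,d=\sigma_J(cqd)$. This shows both that the action is well defined on the limit and that $\sigma$ is a bimodule isomorphism.

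Finally, a compatible family of complete contractions from the spaces $Q_I$ into a complete operator space defines a complete contraction on their union. This extends uniquely to a complete contraction on the closure $Q_{\max}(A)$. Hence $Q_{\max}(A)$, with the maps $\tau_I$, has the universal property of $\varinjlim X_I$ in $\mathcal O_1$. ∎

## 5. Remarks

**Automatic complete boundedness.** Formula (2) and equations (3) and (4) use only that $\psi$ is a bounded bimodule map. So every bounded bimodule map $\psi:M_I\to A$ equals $\sigma_I(q)$ for some $q\in Q_I$ with $\|q\|\le\|\psi\|$. By Step 1, $\psi$ is completely bounded and $\|\psi\|_{cb}=\|\psi\|$.

**The meaning of "essential".** One obtains the same set $\mathfrak I$ by requiring only that $I$ meet every nonzero *closed* right ideal nontrivially. To see this, let $z\ne0$ and $0<\delta<\|z\|^2$. Put $e=zz^*g(zz^*)$, where $g(s)=1/\max(s,\delta)$. Then $\{x\in A:ex=x\}$ is a closed right ideal contained in $zA$, and it contains $(zz^*-\delta)_+\neq0$.

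## References

Bibliographic details are from memory. The lemma numbers in [AM] are those quoted in [AMO].

- **[AM]** P. Ara and M. Mathieu, *Maximal C\*-algebras of quotients and injective envelopes of C\*-algebras*, Houston J. Math. 34 (2008), 827–872.
- **[AMO]** P. Ara, M. Mathieu and E. Ortega, *The maximal C\*-algebra of quotients as an operator bimodule*, arXiv, October 2008; Arch. Math. 92 (2009), 405–413.
- **[BP]** D. P. Blecher and V. I. Paulsen, *Multipliers of operator spaces, and the injective envelope*, Pacific J. Math. 200 (2001), 1–17.
- **[FP]** M. Frank and V. I. Paulsen, *Injective envelopes of C\*-algebras as operator modules*, Pacific J. Math. 212 (2003), 57–69.
- **[H]** M. Hamana, *Injective envelopes of C\*-algebras*, J. Math. Soc. Japan 31 (1979), 181–197.
- **[M]** G. J. Murphy, *C\*-Algebras and Operator Theory*, Academic Press, 1990.
- **[Pa]** V. I. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.
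- **[Pe]** G. K. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.
- **[T]** J. Tomiyama, *On the projection of norm one in W\*-algebras*, Proc. Japan Acad. 33 (1957), 608–612.
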